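\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Concave solutions of the $p$-Laplacian combustion problem]
{Concave solutions of the combustion problem for the evolution
$p$-Laplacian: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of T.~To on the equation
$f_t=\Delta_pf$, $p>2$, with the free-boundary conditions $f=0$ and
$|Df|=1$: concave initial data on a bounded convex domain generate a unique
solution, which has a smooth free boundary and vanishes in finite time. The
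solution is constructed in the whole space, by alternating diffusion with a
redistancing step. It turns out to be jointly concave in $(x,\sqrt t)$, and
this yields the boundary condition, the second-derivative bound and the
finite lifetime.
\end{abstract}

\maketitle

\section{Introduction}

Let $p>2$, and let $f_0\ge0$ be a function on $\R^n$ with positive set
$\Om_0$. We consider the problem of finding $f\ge 0$ such that
\begin{equation}\label{P}\tag{P}
\begin{cases}
f_t=\Delta_pf=\divg(|Df|^{p-2}Df) &\text{in }\Om=\{f>0\},\\
f=0\ \text{ and }\ |Df|=1 &\text{on }\partial\Om\cap\{0<t<T\},\\
f(\cdot,0)=f_0 .
\end{cases}
\end{equation}
The sections $\Om_t=\{f(\cdot,t)>0\}$ are among the unknowns, and the
equation degenerates where $Df=0$.

For $p=2$ this is the flame propagation model studied by Caffarelli and
V\'azquez \cite{CV}. In that case concave data were treated by Petrosyan
\cite{Pe1,Pe2} and by Daskalopoulos and Lee \cite{DL}; see \cite{LMZ} for
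recent work on singularities. For $p>2$ the following theorem is due to To
\cite{To}, and we know of no other proof of it.

\begin{theorem}\label{main}
Let $\Om_0$ be a bounded convex domain and let $f_0$ be positive and concave
in $\Om_0$. Suppose that $f_0=0$ everywhere on $\partial\Om_0$ and
$|Df_0|=1$ almost everywhere on $\partial\Om_0$. Then \eqref{P} has a unique
solution. It exists up to a finite time $T>0$, and $f(\cdot,t)\to0$ uniformly
as $t\to T$. For $0<t<T$ the set $\Om_t$ is nonempty and convex, and
$\partial\Om_t$ is smooth.
\end{theorem}

The proof in \cite{To} works with regularized free-boundary problems. It
needs smooth, strictly concave approximations of $f_0$ that satisfy the
boundary condition, local solvability in adapted coordinates, an analysis of
third derivatives on the boundary to preserve concavity, uniform estimates for
a nonlinear oblique problem, and a continuation argument.

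None of these steps occurs here, because we never solve a boundary value
problem. We extend $f_0$ by $-\dist(x,\Om_0)$ and let it diffuse in all of
$\R^n$. From time to time we replace the negative part by minus the distance
to the nonnegative set. The infimum over all choices of these times gives a
function $F$, and the solution is $f=F^+$. A single maximum principle shows
that $F(x,s^2)$ is concave in $(x,s)$, so $F_t$ is locally bounded. For a
concave function, a bound on $F_t$ bounds the derivatives of the flux
$|DF|^{p-2}DF$. Hence $DF$ is continuous across the free boundary. Since
$|DF|=1$ outside $\Om$, the boundary condition follows.

Several of the tools have a history. Alternating diffusion with redistancing
is a known method for mean curvature flow \cite{ERT}, and our operator $R$ is
the continuous form of a sup-convolution used by Chambolle, De Gennaro and
Morini \cite{CDM}. Monotone ``diffuse and cut'' approximations of other
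free-boundary problems appear in \cite{CDGP}. Lemma \ref{three} is a variant
of Korevaar's concavity maximum principle \cite{Ko} (see \cite{CW} for a
recent application to $\Delta_p$), and concavity in $(x,\sqrt t)$ comes from
the work of Borell \cite{Bo} and of Ishige, Liu and Salani \cite{IS,ILS}.
Deducing $C^{1,1}$ bounds from convexity and the equation is a familiar idea
\cite{ALL}. Like \cite{To}, we use the hodograph transform of \cite{KN} for
higher regularity and a dilation for uniqueness. We use no result of
\cite{To}. Apart from elementary convex analysis, we quote only the
solvability of a uniformly parabolic Cauchy problem, linear parabolic
estimates, and the weak comparison principle. Each is stated where it is used.

Section \ref{s-def} fixes the notion of solution. Sections \ref{s-reg}
to \ref{s-est} set up the approximation and prove its properties, and
Section \ref{s-ex} passes to the limit. Smoothness is proved in Section
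\ref{s-smooth}, uniqueness in Sections \ref{s-comp} and \ref{s-uniq}, and
finiteness of $T$ in Section \ref{s-van}.

\section{Definition of Solution}\label{s-def}

A continuous function $g$ is a \emph{weak solution} in an open set
$U\subset\R^{n+1}$ if $Dg\in L^p_{\mathrm{loc}}(U)$ and
\[
\iint g\,\theta_t=\iint|Dg|^{p-2}Dg\cdot D\theta
\qquad\text{for all }\theta\in C_0^\infty(U).
\]
Let $0<T^*\le\infty$ and $\sigma>0$. A \emph{solution with slope $\sigma$} is
a continuous function $g\ge0$ on $\R^n\times[0,T^*)$, bounded on
$\R^n\times[0,t]$ for each $t<T^*$, which is a weak solution in
$\{g>0,\ t>0\}$ and satisfies
\begin{equation}\label{slope}
\limsup_{x\to x_0}\frac{g(x,t)}{|x-x_0|}=\sigma
\qquad\text{for }0<t<T^*,\quad x_0\in\partial\{g(\cdot,t)>0\}.
\end{equation}
A \emph{solution of \eqref{P}} is a solution with slope $1$ and initial value
$f_0$.

In \cite{To} it is required that $\partial\Om_t$ be $C^1$, that
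$f\in C(0,T;C^1(\overline{\Om_t}))$, and that the inner normal derivative be
$1$. These conditions imply \eqref{slope}. The solution we construct satisfies
them, and we prove uniqueness without them. The initial condition is written
in \cite{To} as a pointwise limit. We read it as including boundedness and
continuity up to $t=0$. This is automatic when the
$C(0,T;C^1(\overline{\Om_t}))$ norm is finite, and the first-contact argument
for uniqueness in \cite{To} also presupposes it.

The hypothesis on $|Df_0|$ enters only through the next lemma.

\begin{lemma}\label{lip}
The function $f_0$ is $1$-Lipschitz on $\R^n$.
\end{lemma}

\begin{proof}
If $z\in\partial\Om_0$ and $|Df_0(z)|=1$, then concavity gives
$f_0(x)\le|x-z|$ in $\Om_0$. (This also holds if we know only that
$\partial\Om_0$ has a unique inner normal $\nu$ at $z$ and
$\partial_\nu f_0(z)=1$. Indeed, $e\mapsto\partial_ef_0(z)$ is positive and
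concave on the hyperplane $\{e\cdot\nu=1\}$, hence constant there.) By
density, the inequality holds for every $z\in\partial\Om_0$. For distinct
$x,y\in\Om_0$, let $z$ be the point where the ray from $x$ through $y$ leaves
$\Om_0$. By concavity,
\[
f_0(x)-f_0(y)\le\frac{|x-y|}{|x-z|}\,f_0(x)\le|x-y|.
\]
If $x\in\Om_0$ and $y\notin\Om_0$, take $z$ on the segment $[x,y]$.
\end{proof}

\section{The Regularized Equation}\label{s-reg}

In this section we prove a maximum principle for the Cauchy problem. For
$0<\ep\le1$ put
\[
a(\xi)=|\xi|^{p-2}\xi,\qquad
a_\ep(\xi)=(|\xi|^2+\ep)^{\frac{p-2}2}\xi,\qquad A_\ep=Da_\ep .
\]
The matrix $A_\ep(\xi)$ is symmetric, and
\begin{equation}\label{ell}
mI\le A_\ep(\xi)\le(p-1)mI,\qquad m=(|\xi|^2+\ep)^{\frac{p-2}2}.
\end{equation}
Writing $A:B$ for the trace of $AB$, we consider
\begin{equation}\label{Pe}
u_t=\divg a_\ep(Du)=A_\ep(Du):D^2u\qquad\text{in }\R^n\times(0,\infty).
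\end{equation}
Call $u$ \emph{regular} if it is continuous for $t\ge0$, smooth for $t>0$, and
satisfies $|Du|\le1$ and $|u_t|+|D^2u|\le C(1+t^{-1/2})$ for some $C$.

We use the classical fact that \emph{every $1$-Lipschitz function $\phi$ is
the initial value of a regular solution of \eqref{Pe}}. To recall why, modify
$a_\ep$ for $|\xi|\ge2$ so that the equation is uniformly parabolic. For
bounded smooth $\phi$, a solution is given by \cite[Ch.~V, Theorem 8.1]{LSU}.
Its first derivatives in $x$ solve $v_t=\divg(A_\ep(Du)Dv)$. The maximum
principle gives $|Du|\le1$, and the interior De Giorgi--Nash and Schauder
estimates give $|D^2u|\le C_\ep t^{-1/2}$ and bounds on higher derivatives.
These bounds do not involve $\sup|\phi|$, so truncation and mollification give
the general case.

Fix $\la\in[0,1]$. Write $x_\la=(1-\la)x_0+\la x_1$, and define $s_\la$ in the
same way. We write $(\phi_0,\phi_1)\prec\phi$ if
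\[
(1-\la)\phi_0(x_0)+\la\phi_1(x_1)\le\phi(x_\la)
\qquad\text{for all }x_0,x_1\in\R^n .
\]

\begin{lemma}\label{three}
Let $u_0,u_1$ be regular subsolutions and $u$ a regular solution of
\eqref{Pe}, and let $s_0,s_1>0$. If the relation
\[
\bigl(u_0(\cdot,s_0^2t),\,u_1(\cdot,s_1^2t)\bigr)\prec u(\cdot,s_\la^2t)
\]
holds for $t=0$, then it holds for all $t>0$.
\end{lemma}

\begin{proof}
For $X=(x_0,x_1)\in\R^{2n}$ let
\[
Z(X,t)=(1-\la)u_0(x_0,s_0^2t)+\la u_1(x_1,s_1^2t)-u(x_\la,s_\la^2t),
\]
and let $\nabla=s_0D_{x_0}+s_1D_{x_1}$. With each function evaluated at its
own argument,
\begin{gather*}
D_{x_0}Z=(1-\la)(Du_0-Du),\qquad D_{x_1}Z=\la(Du_1-Du),\\
\nabla^2Z=(1-\la)s_0^2D^2u_0+\la s_1^2D^2u_1-s_\la^2D^2u .
\end{gather*}
In the differential inequalities for $u_0$ and $u_1$, replace $A_\ep(Du_i)$ by
$A_\ep(Du)$. Since $A_\ep$ is Lipschitz on the unit ball, the first line above
controls the error, and we obtain
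\begin{equation}\label{Z}
Z_t\le A_\ep(Du):\nabla^2Z+C(1+t^{-1/2})\,|D_XZ| .
\end{equation}
Fix $t^*>0$. Since $Z(\cdot,0)\le0$ and $|Z_t|\le C(1+t^{-1/2})$, the function
$Z$ is bounded above for $t\le t^*$. Suppose that, for some $\delta>0$,
\[
Z-\delta\Bigl(\sqrt{1+|X|^2}+N(t+2\sqrt t)\Bigr)
\]
is positive somewhere in $\R^{2n}\times[0,t^*]$. It then attains its maximum
over that set at a point with $t>0$. At this point $|D_XZ|\le\delta$,
$D_X^2Z\le\delta I$ and $Z_t\ge\delta N(1+t^{-1/2})$. This contradicts
\eqref{Z} if $N$ is large, independently of $\delta$. Letting $\delta\to0$
gives $Z\le0$.
\end{proof}

The case $\la=0$ is a comparison principle. So the regular solution with
initial value $\phi$ is unique. We denote it by $S_t\phi$. The maps $S_t$ form
an order-preserving semigroup on $1$-Lipschitz functions.

\section{Redistancing and Convexity}\label{s-conv}

We now define the approximate solutions and prove their concavity. For a
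$1$-Lipschitz function $\phi$ let
\[
R\phi(x)=\sup\{\phi(y)-|x-y| : \phi(y)\ge0\}.
\]
If $\phi<0$ everywhere, then $R\phi\equiv-\infty$, and we agree that $R$ and
$S_t$ fix $-\infty$. Otherwise $R\phi$ is $1$-Lipschitz, and
\begin{equation}\label{R}
R\phi=\phi\ \text{ on }\{\phi\ge0\},\qquad
R\phi=-\dist(\cdot,\{\phi\ge0\})\ \text{ on }\{\phi<0\}.
\end{equation}
For the second formula, note that if $\phi(x)<0\le\phi(y)$, then the segment
$[x,y]$ contains a zero $z$ of $\phi$, and $\phi(y)-|x-y|\le-|x-z|$. Clearly
$R$ preserves order and $R\phi\le\phi$.

Let
\[
F_0(x)=\max_{y\in\overline{\Om_0}}\bigl(f_0(y)-|x-y|\bigr).
\]
This function is concave and $1$-Lipschitz, and $F_0^+=f_0$ by Lemma
\ref{lip}. Given a finite set $\pi=\{t_1<\dots<t_k\}\subset(0,\infty)$, put
$t_0=0$ and $t_{k+1}=\infty$, and define
\[
u^{\ep,\pi}(\cdot,t)=S_{t-t_i}\,RS_{t_i-t_{i-1}}\cdots RS_{t_1}F_0
\qquad\text{for }t_i\le t<t_{i+1}.
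\]
Thus we start from $F_0$, solve \eqref{Pe}, and apply $R$ at the times in
$\pi$. Enlarging $\pi$ can only decrease $u^{\ep,\pi}$. Set
\[
F^\ep=\inf_\pi u^{\ep,\pi}.
\]

\begin{lemma}\label{concave}
Each $u^{\ep,\pi}$ is concave in $x$ and nonincreasing in $t$. The function
$F^\ep(x,s^2)$, with values in $[-\infty,\infty)$, is concave on
$\R^n\times(0,\infty)$.
\end{lemma}

\begin{proof}
Let $0<\la<1$ and $(\phi_0,\phi_1)\prec\phi$. If $\phi_0(y_0)\ge0$ and
$\phi_1(y_1)\ge0$, then $\phi(y_\la)\ge0$, and
\[
(1-\la)\bigl(\phi_0(y_0)-|x_0-y_0|\bigr)+\la\bigl(\phi_1(y_1)-|x_1-y_1|\bigr)
\le\phi(y_\la)-|x_\la-y_\la| .
\]
Hence $(R\phi_0,R\phi_1)\prec R\phi$. Starting from $(F_0,F_0)\prec F_0$, and
using this fact and Lemma \ref{three} in turn, we find for all $t\ge0$
\begin{equation}\label{scheme}
\bigl(u^{\ep,s_0^2\pi}(\cdot,s_0^2t),\ u^{\ep,s_1^2\pi}(\cdot,s_1^2t)\bigr)
\prec u^{\ep,s_\la^2\pi}(\cdot,s_\la^2t).
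\end{equation}
With $s_0=s_1=1$ this says that $u^{\ep,\pi}$ is concave in $x$. Its time
derivative is therefore nonpositive between the times of $\pi$, and its jumps
are downward because $R\phi\le\phi$.

Next take $t=1$ in \eqref{scheme}, bound the two functions on the left from
below by $F^\ep$, and take the infimum over $\pi$ on the right. This gives
\[
(1-\la)F^\ep(x_0,s_0^2)+\la F^\ep(x_1,s_1^2)\le F^\ep(x_\la,s_\la^2).\qedhere
\]
\end{proof}

\section{Uniform Estimates}\label{s-est}

The two estimates of this section concern $u=u^{\ep,\pi}$, and their constants
depend only on $n$ and $p$. The first prevents sudden extinction.

\begin{lemma}\label{holder}
For all $x_0\in\R^n$, $t_0\ge0$ and $h>0$,
\[
u^+(x_0,t_0+h)\ge u^+(x_0,t_0)-C\sqrt h .
\]
\end{lemma}

\begin{proof}
Fix a smooth $1$-Lipschitz function $\eta$ with $\eta(x)=|x|$ for $|x|\ge1$
and $|x|\le\eta(x)\le1$ for $|x|\le1$. Choose $K>0$ such that
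$A_\ep(\xi):D^2\eta\le K$ whenever $|\xi|\le1$ and $\ep\le1$. Put $r=\sqrt h$,
$C=K+1$ and $c=u(x_0,t_0)$. We may assume $c\ge Cr$. The function
\[
\psi(x,t)=c-r\,\eta\Bigl(\frac{x-x_0}{r}\Bigr)-\frac Kr(t-t_0)
\]
is a regular subsolution of \eqref{Pe} for $t\ge t_0$, and
$\psi(x,t_0)\le c-|x-x_0|\le u(x,t_0)$. For $t_0\le t\le t_0+h$ it is
nonnegative on $B_r(x_0)$ and equals a constant minus $|x-x_0|$ outside that
ball, so $R\psi(\cdot,t)=\psi(\cdot,t)$. Thus both steps of the scheme preserve
the inequality $\psi\le u$, and $u(x_0,t_0+h)\ge c-r-Kr$.
\end{proof}

The second estimate bounds the derivatives of the flux by the time derivative.

\begin{lemma}\label{flux}
Let $e,e'$ be unit vectors, and let $0\le\theta\in
C_0^\infty(\R^n\times(0,\infty))$ be supported where $u$ is finite. Then
\[
\Bigl|\iint e'\cdot a_\ep(Du)\,\partial_e\theta\Bigr|
\le(p-1)\iint u\,\theta_t .
\]
\end{lemma}

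\begin{proof}
Let $t\notin\pi$. Since $D^2u\le0$, \eqref{ell} gives, in the operator norm,
\[
\|D(a_\ep(Du))\|\le(p-1)m\|D^2u\|\le-(p-1)m\,\Delta u\le-(p-1)u_t .
\]
Multiply by $\theta$ and integrate by parts. Because the jumps of $u$ are
downward, the integral of $-u_t\theta$ over $\{t\notin\pi\}$ is at most
$\iint u\,\theta_t$.
\end{proof}

\section{Existence of Solution}\label{s-ex}

We now let $\ep\to0$. Choose $\ep_j\to0$ so that $F^{\ep_j}$ converges in
$[-\infty,\infty)$ at every point of $\Q^n\times\Q_{>0}$, and define
\[
F=\liminf_{j\to\infty}F^{\ep_j},\qquad f=F^+,\qquad
T=\sup\{t: f(\cdot,t)\not\equiv0\}.
\]

\begin{lemma}\label{exist}
The function $f$ is a solution of \eqref{P} on $[0,\infty)$, and $T>0$. If
$T<\infty$, then $f(\cdot,t)\to0$ uniformly as $t\to T$. On
$G=\R^n\times(0,T)$ the following hold.
\begin{enumerate}
\item[(i)] $F$ is finite, locally Lipschitz and nonincreasing in $t$, and
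$F(x,s^2)$ is concave in $(x,s)$.
\item[(ii)] $DF$ is continuous, $a(DF)$ is locally Lipschitz in $x$, and
\[
\|D(a(DF))\|\le-(p-1)F_t\quad\text{a.e.}
\]
\item[(iii)] $|DF|=1$ on $\{F\le0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Lipschitz bound in $x$, the monotonicity in $t$ and Lemma \ref{holder} all
pass to infima and lower limits. So $f$ is $1$-Lipschitz in $x$ and
$\frac12$-H\"older in $t$ on $\R^n\times[0,\infty)$, with
$0\le f\le f_0=f(\cdot,0)$. This gives the assertions about $T$. For $t<T$ the
function $F(\cdot,t)$ is positive somewhere, hence finite everywhere. A lower
limit of concave functions is concave, and a finite concave function on an open
convex set is locally Lipschitz. Thus Lemma \ref{concave} gives (i).

Since enlarging $\pi$ decreases $u^{\ep,\pi}$, a diagonal choice gives finite
sets $\pi_j$ such that $u_j=u^{\ep_j,\pi_j}\to F$ on $\Q^n\times\Q_{>0}$. We
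may also arrange that each positive rational lies in $\pi_j$ for all large $j$.
The $u_j$ are $1$-Lipschitz in $x$ and monotone in $t$, and $F$ is continuous
on $G$. Hence $u_j\to F$ locally uniformly in $G$. When concave functions
converge, their supergradients converge at each point where the limit is
differentiable \cite[Theorem 24.5]{Ro}. Therefore
\begin{equation}\label{conv}
a_{\ep_j}(Du_j)\to a(DF)\qquad\text{boundedly and a.e. in }G .
\end{equation}

\emph{The equation.} Let $\theta\in C_0^\infty(G\cap\{F>0\})$. For large $j$ we
have $u_j>0$ on $\supp\theta$, so by \eqref{R} the function $u_j$ has no jumps
there. Hence $\iint u_j\theta_t=\iint a_{\ep_j}(Du_j)\cdot D\theta$. By
\eqref{conv}, $f$ is a weak solution in $\{f>0,\ t>0\}$.

\emph{Proof of} (ii). Lemma \ref{flux} and \eqref{conv} give
\[
\Bigl|\iint e'\cdot a(DF)\,\partial_e\theta\Bigr|
\le(p-1)\iint(-F_t)\,\theta\qquad\text{for }0\le\theta\in C_0^\infty(G).
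\]
By (i), $F_t$ is locally bounded. So the distribution $D(a(DF))$ is a locally
bounded function, and it satisfies the inequality in (ii). On a compact
cylinder in $G$, the maps $a(DF(\cdot,t))$ therefore have a common Lipschitz
constant for almost all $t$. As $a$ is a homeomorphism of $\R^n$, the
corresponding gradients $DF(\cdot,t)$ are equicontinuous. Since $F$ is
continuous, the Arzel\`a--Ascoli theorem extends both statements to all $t$ and
shows that $DF$ is continuous in $(x,t)$.

\emph{Proof of} (iii). Let $(x,t)\in G$ with $F(x,t)<0$ and $t$ rational. For
large $j$ we have $t\in\pi_j$ and $u_j(x,t)<0$. By \eqref{R}, near $x$ the
function $u_j(\cdot,t)$ is minus the distance to a closed convex set not
containing $x$. So $|Du_j(x,t)|=1$, and in the limit $|DF(x,t)|=1$. By
continuity, $|DF|=1$ on the closure of $\{F<0\}$ in $G$. This closure is
$\{F\le0\}$, because $F(\cdot,t)$ is concave and positive somewhere.

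Consequently, for $0<t<T$, the set $\partial\Om_t=\{F(\cdot,t)=0\}$ is a convex
$C^1$ hypersurface with inner unit normal $DF$. The function $f$ belongs to
$C(0,T;C^1(\overline{\Om_t}))$, and its inner normal derivative is $1$. In
particular \eqref{slope} holds with $\sigma=1$. For $t\ge T$ that condition is
empty.
\end{proof}

\section{Regularity near the Free Boundary}\label{s-smooth}

Second derivatives are already bounded near the free boundary, so linear theory
suffices for smoothness. Let $Q_r=\{|y|<r,\ y_n>0,\ |t|<r^2\}$, and let
$C^{k+\alpha}$, $0<\alpha<1$, denote the parabolic H\"older spaces. Suppose that
$w\in W^{2,1}_\infty(Q_r)$ satisfies
\begin{equation}\label{lin}
w_t=B:D^2w+c\cdot Dw\ \text{ in }Q_r,\qquad
\beta\cdot Dw=0\ \text{ on }\{y_n=0\},
\end{equation}
where $B$ is uniformly positive definite and $\beta_n\ge1$. We use the local
$L^q$ and Schauder estimates for this problem (\cite[Ch.~IV]{LSU},
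\cite[Ch.~IV and VII]{Li}; see also \cite{We}).
\begin{enumerate}
\item[(a)] If $B$ and $\beta$ are Lipschitz in $y$ and $\frac12$-H\"older in
$t$, and $c$ is bounded, then $\|w\|_{W^{2,1}_q(Q_{r/2})}\le C\sup|w|$ for
$1<q<\infty$.
\item[(b)] If $k\ge0$, $B,c\in C^{k+\alpha}$, $\beta\in C^{k+1+\alpha}$ and
$w\in C^{k+2+\alpha}$, then $\|w\|_{C^{k+2+\alpha}(Q_{r/2})}\le C\sup|w|$.
\end{enumerate}
The constants depend only on $n$, $r$, the exponents, the ellipticity and the
indicated norms of the coefficients.

\begin{lemma}\label{smooth}
The set $\partial\Om\cap\{0<t<T\}$ is a smooth hypersurface of $\R^{n+1}$, and
each $\partial\Om_t$, $0<t<T$, is smooth.
\end{lemma}

\begin{proof}
Move a given free-boundary point to the origin of space-time, and rotate so
that $DF=e_n$ there. Near $e_n$ the map $a$ is a smooth diffeomorphism. By Lemma
\ref{exist}, $D^2F$ and $F_t$ are therefore bounded near the origin. By
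interpolation, $DF$ is $\frac12$-H\"older in $t$.

The map $(x,t)\mapsto(y,t)$ with $y=(x',F(x,t))$ is bi-Lipschitz near the
origin. Write its inverse as
\begin{equation}\label{hodo}
x_n=h(x',F(x,t),t).
\end{equation}
Then $DF=(-D'h,1)/h_n$, where $D'=(\partial_1,\dots,\partial_{n-1})$. It follows
that $h\in W^{2,1}_\infty$, that $Dh$ is Lipschitz in $y$ and
$\frac12$-H\"older in $t$, and that $Dh(0)=e_n$. Let $J=\partial y/\partial x$.
Differentiating \eqref{hodo} gives, almost everywhere,
\[
h_t=-h_nF_t,\qquad J^{\top}D^2h\,J=-h_nD^2F .
\]
So the equation and the boundary condition become
\begin{equation}\label{h}
h_t=\mathcal B(Dh):D^2h\ \text{ in }Q_r,\qquad
h_n^2-|D'h|^2=1\ \text{ on }\{y_n=0\}.
\end{equation}
Here $\mathcal B=J\,Da(DF)\,J^{\top}$ is a smooth, positive definite function
of $Dh$ near $e_n$. We shrink $r$ as needed.

Let $\tilde h$ be the translate of $h$ by a small amount $\tau$ in one of the
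variables $y_1,\dots,y_{n-1},t$. The quotient $w=(\tilde h-h)/\tau$ is bounded
uniformly in $\tau$. It solves \eqref{lin} with
\begin{gather*}
B=\mathcal B(D\tilde h),\qquad
\beta=(-D'\tilde h-D'h,\ \tilde h_n+h_n),\\
c_i=\int_0^1\mathcal B_{\xi_i}\bigl(Dh+\rho(D\tilde h-Dh)\bigr)\,d\rho:D^2h .
\end{gather*}
Apply (a) with $q>n+2$ and let $\tau\to0$. We get
$D'h,\,h_t\in W^{2,1}_q\subset C^{1+\alpha}$ for some $\alpha>0$. Solving
\eqref{h} for $h_{nn}$ shows that $h\in C^{2+\alpha}$.

If $h\in C^{k+2+\alpha}$, then (b) applies to $w$ and gives
$D'h,\,h_t\in C^{k+2+\alpha}$. Solving for $h_{nn}$ again gives
$h\in C^{k+3+\alpha}$. Since the free-boundary point was arbitrary, induction
on $k$ shows that $h$ is smooth up to $\{y_n=0\}$. The free boundary is the
graph $x_n=h(x',0,t)$.
\end{proof}

\section{Comparison Principle}\label{s-comp}

We compare solutions with different slopes. The starting point is the weak
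comparison principle for $v_t=\Delta_pv$ (\cite[Ch.~VI]{Di},
\cite[Section 2]{BBGP}), which comes from testing with $(v-w-\delta)^+$:
\begin{enumerate}
\item[(C)] Let $U\subset\R^n\times(t_1,t_2)$ be bounded and open, and let
$v,w\in C(\overline U)$ be weak solutions in $U$. If $v\le w$ on
$\partial U\cap\{t<t_2\}$, then $v\le w$ in $U$.
\end{enumerate}
It implies that supports spread at a controlled rate.

\begin{lemma}\label{speed}
Let $v$ be a solution with any slope, let $0\le t_1<t_2<T^*$, and suppose that
$v\le M$ for $t\le t_2$. If $v(\cdot,t_1)=0$ on $B_r(x_0)$ and
$t_2-t_1<c\,M^{2-p}r^p$, then $v(x_0,t_2)=0$. Here $c=c(n,p)>0$.
\end{lemma}

\begin{proof}
Let $\gamma=p/(p-2)$ and $\psi=K(t)|x-x_0|^\gamma$, where
\[
K'=(n+\gamma)(\gamma K)^{p-1},\qquad K(t_1)=Mr^{-\gamma}.
\]
The function $K$ is increasing and exists for a time $c\,M^{2-p}r^p$. Since
$a(D\psi)=(\gamma K)^{p-1}|x-x_0|^\gamma(x-x_0)$, we have
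$\psi_t=\Delta_p\psi$. Let $U=\{v>0\}\cap(B_r(x_0)\times(t_1,t_2))$. At each
point of $\partial U\cap\{t<t_2\}$, either $v=0$, or $|x-x_0|=r$ and
$\psi\ge M$. By (C), $v\le\psi$ in $U$, and hence in the whole cylinder.
Finally, $\psi$ vanishes at $x_0$.
\end{proof}

\begin{lemma}\label{compare}
Let $v$ and $w$ be solutions on $[0,T^*)$ with slopes $\sigma_v>\sigma_w$.
Suppose that $v(\cdot,0)\le w(\cdot,0)$ and that $\supp v(\cdot,0)$ is a compact
subset of $\{w(\cdot,0)>0\}$. Then $v\le w$.
\end{lemma}

\begin{proof}
Otherwise, let $t_1<T^*$ be the largest time such that $v\le w$ on
$\R^n\times[0,t_1]$. By Lemma \ref{speed}, the set $E=\supp v(\cdot,t_1)$ is
compact.

We claim that $w(\cdot,t_1)>0$ on $E$. For $t_1=0$ this is assumed. For
$t_1>0$, a zero of $w(\cdot,t_1)$ in $E$ is also a zero of $v(\cdot,t_1)$, and
it is a limit of points where $w\ge v>0$. It therefore lies on both free
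boundaries, and \eqref{slope} gives $\sigma_v\le\sigma_w$, a contradiction.

By the claim, Lemma \ref{speed} and the continuity of $w$, there is $t_2>t_1$
such that $U=\{v>0\}\cap\{t_1<t<t_2\}$ is bounded and contained in $\{w>0\}$.
On $\partial U\cap\{t<t_2\}$, either $t=t_1$ or $v=0$. By (C), $v\le w$ up to
time $t_2$. This contradicts the choice of $t_1$.
\end{proof}

\section{Uniqueness}\label{s-uniq}

\begin{lemma}\label{unique}
Any two solutions $f$ and $g$ of \eqref{P} on $[0,T^*)$ coincide.
\end{lemma}

\begin{proof}
Place the origin at a maximum point of $f_0$, and let $\mu>1$. The function
$g_\mu(x,t)=g(x/\mu,t/\mu^p)$ is a solution with slope $1/\mu$. For
$x\in\overline{\Om_0}$, concavity gives
\[
g_\mu(x,0)=f_0(x/\mu)\ge\mu^{-1}f_0(x)+(1-\mu^{-1})f_0(0).
\]
The right side is positive and at least $f_0(x)$. So $f\le g_\mu$ by Lemma
\ref{compare}. Letting $\mu\to1$ gives $f\le g$, and the reverse inequality
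follows by symmetry.
\end{proof}

\section{Vanishing in Finite Time}\label{s-van}

\begin{lemma}\label{finite}
The time $T$ in Lemma \ref{exist} is finite.
\end{lemma}

\begin{proof}
Suppose $T=\infty$. Each $F(\cdot,t)$ is $1$-Lipschitz and positive somewhere in
the bounded set $\Om_0$. So for fixed $x$, the function $s\mapsto F(x,s^2)$ is
bounded below on $(0,\infty)$. It is also concave and nonincreasing, hence
constant. Thus $F_t=0$, and Lemma \ref{exist}(ii) shows that $F(\cdot,t)$ is
affine. This is impossible, because its positive set is nonempty and bounded.
\end{proof}

Lemmas \ref{exist}, \ref{smooth}, \ref{unique} and \ref{finite} together prove
Theorem \ref{main}.

\end{document}
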